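\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Not}[thm]{Notation}
\newcommand{\rk}{{\sf rank}}
\newcommand{\ind}{{\sf index}}

\begin{document}

\title{Generating Near-Bipartite Bricks via Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it brick} is a $3$-connected graph in which the deletion of any two vertices
leaves a graph with a perfect matching. It is {\it near-bipartite} if the deletion of
some pair $R$ of edges makes it bipartite and matching covered. Kothari
[Generating near-bipartite bricks, J.~Graph Theory 90 (2019)] showed that every such
brick, except for $K_4$ and the triangular prism, can be reduced to a smaller one,
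with the same pair~$R$, by deleting an edge and bicontracting the vertices of degree two.

\smallskip
We give a short proof of this theorem, and of its refinement in terms of rank and
index. The proof uses Hall's Theorem and counts neighbours in the bipartite graph. It
needs no earlier theorem on removable or thin edges of bricks.
\end{abstract}

\tableofcontents

\section{Matching Covered Graphs}

Our graphs may have multiple edges, but no loops. A graph is {\it matching covered}
if it is connected, has at least one edge, and has a perfect matching through every
edge. An edge of such a graph is {\it removable} if the graph remains matching covered
without it. We write $N(S)$ for the neighbourhood of a set~$S$. Our basic tool is the
following standard consequence of Hall's Theorem; see \cite[Theorem~4.1.1]{lopl86}.

\begin{prop}\label{prop:hall}
For a bipartite graph $H[A,B]$ with $|A|=|B|\geq 2$, these conditions are equivalent:
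\begin{enumerate}[(i)]
\item $H$ is matching covered;
\item $|N(S)|>|S|$ whenever $\emptyset\neq S\subsetneq A$;
\item for all $a\in A$ and $b\in B$, there is a perfect matching of $H-\{a,b\}$.
\end{enumerate}
By symmetry, $A$ may be replaced by $B$ in (ii).
\end{prop}

\subsection{Bricks and thin edges}

A graph $G$ of order at least four is {\it bicritical} if $G-\{u,v\}$ has a perfect
matching whenever $u\neq v$, and it is a {\it brick} if it is also $3$-connected.

\smallskip
The set $\partial(X)$ of edges leaving a vertex set $X$ of a matching covered graph
is a {\it tight cut} if each perfect matching contains exactly one of its edges. In
that case, shrinking either $X$ or its complement to a vertex gives a matching covered
graph. Repeating this for as long as smaller graphs result, one ends with bipartite
graphs and bricks \cite{elp82}, and up to multiple edges the outcome is independent
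of the choices made \cite{lova87}. The bricks obtained are {\it the bricks of} the
graph. We need these two results only to give meaning to the terms `$b$-invariant'
and `rank'.

\smallskip
A removable edge $e$ of a brick $G$ is {\it $b$-invariant} if $G-e$ has just one
brick. To {\it bicontract} a vertex of degree two is to shrink it and its two
neighbours to one vertex. Doing so at every vertex of degree two in $G-e$ produces the
{\it retract} of $G-e$, and a $b$-invariant edge $e$ is {\it thin} if this retract is a
brick. By a theorem of Carvalho, Lucchesi and Murty \cite{clm06}, the only bricks
without a thin edge are $K_4$, the triangular prism $\overline{C_6}$ and the Petersen
graph.

\subsection{Near-Bipartite Bricks}

Let $R$ be a pair of edges of a brick $G$. If $H:=G-R$ is bipartite and matching
covered, then $G$ is called {\it near-bipartite}, or more precisely an
{\it $R$-brick}. An edge is {\it $R$-compatible} if it is removable in both $G$
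and~$H$, and it is {\it $R$-thin} if, in addition, it is thin. Our object is a new
proof of the following theorem of Kothari \cite{koth19}.

\begin{thm}{\sc [$R$-thin Edge Theorem]}\label{thm:main}
If $G$ is an $R$-brick other than $K_4$ and $\overline{C_6}$, then $G$ has an $R$-thin
edge $e$ such that the retract of $G-e$ is an $R$-brick.
\end{thm}

Thus every near-bipartite brick can be built from $K_4$ or $\overline{C_6}$ without
leaving the class of near-bipartite bricks. Kothari deduced this from a more precise
statement, which we also prove; it is one of the starting points of the work on simple
bricks in \cite{koca20}. In a graph with a perfect matching, a {\it barrier} is a
nonempty vertex set $X$ whose deletion leaves $|X|$ odd components; it is
{\it nontrivial} if $|X|\geq2$. For an $R$-compatible edge~$e$, let $\ind(e)$ count the
maximal nontrivial barriers of $G-e$, and let $\rk(e)$ be the order of the brick of
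$G-e$. (There is only one; see Proposition~\ref{prop:shrink}.)

\begin{thm}\label{thm:rank-index}
Let $e$ be an $R$-compatible edge of an $R$-brick $G$, and suppose that $e$ is not
$R$-thin. Then $G$ has an $R$-compatible edge $f$ such that:
\begin{enumerate}[(i)]
\item the neighbourhood in $G-e$ of some end of $f$ is contained in a barrier of
$G-e$, and
\item $\rk(f)+\ind(f)>\rk(e)+\ind(e)$.
\end{enumerate}
\end{thm}

The only earlier proof known to us is that of \cite{koth19}. It imports the existence
of an $R$-compatible edge from \cite{clm99}, and the Three Case Lemma and two lemmas on
rank from \cite{clm06}. It then describes the structure of a barrier whose `candidate'
edges form a matching, establishes an Equal Rank Lemma, and ends with a case analysis on
the sizes of two barriers.

\smallskip
We use none of these results. Two changes make this possible. First, we work with all
removable edges of~$H$, whether $R$-compatible or not, and attach to each a weight
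defined by Hall's condition; one count of neighbours compares the weights of two edges.
Second, we look for a lighter edge in a {\it minimal} set with few neighbours. This
search can fail only at one particular $4$-cycle, and two failures in succession
exhibit an edge of weight zero.

\smallskip
Several ideas come from earlier work. The plan of replacing an edge by a candidate, and
the observation that one of two adjacent candidates is an improvement, are due to
Carvalho et al.\ \cite{clm06}. Kothari \cite{koth19} adapted that plan to the graph~$H$;
our weight is a variant of his rank plus index, and the configuration of
Figure~\ref{fig:end} is also the last one in his proof. Lemma~\ref{lem:lv} is a form of a
lemma of Lov\'asz and Vempala \cite{love}, and inequality~(\ref{eq:two}) is recorded by
Zhang, Lu, Wang and Yuan \cite{zlwy24}. Zhang and Li \cite{zhli26} study thin edges of
braces by uncrossing sets of surplus two, much as in Corollary~\ref{cor:adjacent}. We
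prove all of these ingredients in the form in which we use them.

\section{Near-Bipartite Graphs}

In this section, we express everything in Theorem~\ref{thm:main} in terms of
neighbourhoods in a bipartite graph.

\begin{Not}\label{not:main}
Throughout, $H[A,B]$ is a bipartite matching covered graph with $|A|=|B|=n\geq2$. The
graph $G$ arises from $H$ by adding a pair $R=\{\alpha,\beta\}$ of edges, where
$\alpha=a_1a_2$ lies within $A$ and $\beta=b_1b_2$ lies within~$B$. We put
$A^\circ:=A-\{a_1,a_2\}$ and $B^\circ:=B-\{b_1,b_2\}$.
\end{Not}

Every $R$-brick has this form. Indeed, a brick is not bipartite, so one edge of $R$ lies
within a color class of~$H$; a perfect matching through that edge must use an edge within
the other class.

\subsection{Tight sets in bipartite graphs}

The {\it surplus} in $H$ of a subset $S$ of a color class is $\sigma(S):=|N(S)|-|S|$. By
Proposition~\ref{prop:hall}, it is positive unless $S$ is empty or is the whole class. We
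call $S$ {\it tight} if $\sigma(S)=1$. For subsets $S$ and $S'$ of the same class, the
inclusion $N(S\cap S')\subseteq N(S)\cap N(S')$ gives
\begin{equation}\label{eq:sub}
\sigma(S\cup S')+\sigma(S\cap S')\leq\sigma(S)+\sigma(S').
\end{equation}
This inequality is strict if some vertex has a neighbour in $S$ and a neighbour in $S'$,
but none in $S\cap S'$. By (\ref{eq:sub}), {\it if two tight sets meet, and their union
is not a whole color class, then their union and their intersection are tight}. The next
lemma deals with tight sets in different classes.

\begin{lem}{\sc [The Difference Lemma]}\label{lem:diff}
Let $S$ and $T$ be tight sets in different color classes such that
$N(T)\not\subseteq S$. Then
\[
|S\cap N(T)|\leq|T\cap N(S)|,\quad\mbox{or equivalently,}\quad
|N(S)-T|\leq|S-N(T)|+1.
\]
Consequently, $S-N(T)$ is either empty, or tight with neighbourhood $N(S)-T$.
\end{lem}
\begin{proof}
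We have $|N(T)-S|\geq|T-N(S)|+1$. If $T-N(S)$ is empty, this is the hypothesis;
otherwise it holds because all neighbours of $T-N(S)$ lie in $N(T)-S$. Subtracting this
from $|N(T)|=|T|+1$ gives the first inequality, and the second is a restatement, as
$|N(S)|=|S|+1$. For the last assertion, note that all neighbours of $S-N(T)$ lie in
$N(S)-T$.
\end{proof}

\begin{lem}{\sc [The Lov\'asz--Vempala Lemma]}\label{lem:lv}
Suppose that $H$ is simple, and that $w\in A$ has degree at least three. For each
non-removable edge $wu$ there is a tight set $T\subset B$ with $N(w)\cap T=\{u\}$. Such
sets for distinct edges at $w$ are disjoint.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:hall}, some nonempty proper subset $T$ of $B$ has at most $|T|$
neighbours in $H-wu$. It has more than $|T|$ neighbours in~$H$. So $T$ is tight, and $wu$
is the only edge between $w$ and~$T$. Let $T'$ be such a set for another edge at~$w$. Then
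(\ref{eq:sub}) is strict for $T$ and~$T'$. Their union misses a third neighbour of~$w$,
and so has positive surplus. Hence $\sigma(T\cap T')\leq0$, and $T\cap T'$ is empty.
\end{proof}

\subsection{Obstacles}

An {\it obstacle} of $G$ is a tight set of $H$ contained in $A^\circ$ or in~$B^\circ$.
An obstacle has the same neighbours in $G$ as in~$H$. The following proposition assumes
only Notation~\ref{not:main}; in particular, $G$ need not be matching covered.

\begin{prop}{\sc [Characterization of $R$-bricks]}\label{prop:char}
\begin{enumerate}[(i)]
\item For distinct vertices $u$ and $v$, the graph $G-\{u,v\}$ has a perfect matching if
and only if there is no obstacle $S$ with $u,v\in N(S)$.
\item $G$ is a brick if and only if it is bicritical, and this holds if and only if it
has no obstacle.
\end{enumerate}
\end{prop}
\begin{proof}
An obstacle $S$ with $u,v\in N(S)$ has only $|S|-1$ neighbours in $G-\{u,v\}$, and cannot
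be matched there. Suppose that there is no such obstacle. If $u$ and $v$ are in different
classes, Proposition~\ref{prop:hall} gives a perfect matching of $H-\{u,v\}$. If both are
in~$B$, say, then every $S\subseteq A^\circ$ has at least $|S|$ neighbours in
$B-\{u,v\}$. By Hall's Theorem, $A^\circ$ can be matched onto $B-\{u,v\}$, and we
add~$\alpha$. This proves~(i).

\smallskip
For (ii), it remains to show that if there is no obstacle then $G-\{u,v\}$ is always
connected. Suppose that it is disconnected; by symmetry, let $v\in B$. Some component,
with vertex set $C$ say, contains no end of~$\alpha$. The matching just constructed does
not use~$\beta$, so $|C\cap A|=|C\cap B|$. If $u\in B$, then $C\cap B$ has surplus at most
zero in~$H$. If $u\in A$, then $N(C\cap A)\subseteq(C\cap B)+v$, so $C\cap A$ is an
obstacle. Both are impossible.
\end{proof}

\subsection{The weight of an edge}

From now on, $G$ is an $R$-brick. By Proposition~\ref{prop:char},
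\begin{equation}\label{eq:two}
|N_H(S)|\geq|S|+2\quad\mbox{for every nonempty subset $S$ of $A^\circ$ or of $B^\circ$.}
\end{equation}

Let $e=yz$ be a removable edge of~$H$, with $y\in A$ and $z\in B$, and write $N_e$ for
neighbourhoods in $H-e$. The preceding results apply to $H-e$ and $G-e$. If
$S\subseteq A^\circ$ is an obstacle of $G-e$, then (\ref{eq:two}) shows that $y\in S$ and
$z\notin N_e(S)$. So any two such obstacles meet, and their union is an obstacle. Let
$Y_e$ be the largest obstacle of $G-e$ in~$A^\circ$, or the empty set if there is none.
Define $Z_e\subseteq B^\circ$ likewise.

\smallskip
We have $|Y_e\cap N_e(Z_e)|=|Z_e\cap N_e(Y_e)|$. This is trivial if $Y_e$ or $Z_e$ is
empty. Otherwise, $N_e(z)$ misses $Y_e$ and $N_e(y)$ misses~$Z_e$, so the Difference Lemma
applies in $H-e$ in both directions. We may therefore define the {\it weight} of $e$ by
\[
\omega(e):=|Y_e-y|+|Z_e-N_e(Y_e)-z|=|Z_e-z|+|Y_e-N_e(Z_e)-y|.
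\]
The definition is symmetric in $A$ and~$B$, and $\omega(e)=0$ precisely when
$Y_e\subseteq\{y\}$ and $Z_e\subseteq\{z\}$. Moreover,
\begin{equation}\label{eq:weight}
\omega(e)+3=|N_e(Y_e)\cup Z_e\cup\{z\}|\qquad\mbox{if }Y_e\neq\emptyset.
\end{equation}
Thus, by symmetry, $\omega(e)\leq n-3$ whenever $Y_e\cup Z_e$ is nonempty.

\begin{prop}\label{prop:compatible}
If $\omega(e)\leq n-4$, then $e$ is $R$-compatible.
\end{prop}
\begin{proof}
Otherwise an edge of~$R$, say $\beta$, is in no perfect matching of $G-e$. By
Proposition~\ref{prop:char}(i), $b_1,b_2\in N_e(Y_e)$. The set $T:=B-N_e(Y_e)$ then lies
in $B^\circ$ and contains~$z$. Its neighbours in $H-e$ lie in $A-Y_e$, which has $|T|+1$
vertices. Hence $T\subseteq Z_e$, and (\ref{eq:weight}) gives $\omega(e)=n-3$.
\end{proof}

\begin{prop}\label{prop:shrink}
Let $e$ be $R$-compatible, and put $Y:=Y_e$ and $Z_0:=Z_e-N_e(Y)$. Let $J$ be obtained
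from $G-e$ by shrinking each of the sets $X_1:=Y\cup N_e(Y)$ and
$X_2:=Z_0\cup N_e(Z_0)$, if nonempty, to a vertex. Then $J$ is an $R$-brick, and it is the
only brick of $G-e$.
\end{prop}
\begin{proof}
If $Z_e$ is nonempty, then $z\in Z_0$, and $Z_0$ is an obstacle of $G-e$ with
$N_e(Z_0)=N_e(Z_e)-Y$; this is trivial if $Y=\emptyset$, and is the Difference Lemma
otherwise. In particular, $X_1$ and $X_2$ are disjoint.

\smallskip
A matching of $G-e$ that covers $Y\cup Z_0$ matches $Y$ into $N_e(Y)$ and $Z_0$ into
$N_e(Z_0)$, and this accounts for all but one vertex of each nonempty~$X_i$. Hence
$\partial(X_i)$ is a tight cut in both $G-e$ and $H-e$. As $G-e$ is matching covered, it
also follows that neither $N_e(Y)$ nor $N_e(Z_0)$ spans an edge. So shrinking the
complement of $X_i$ gives a bipartite graph, and both $\alpha$ and $\beta$ survive in~$J$.
The graph $J-R$ is matching covered and bipartite, with $X_1$ shrunk into the class $B$
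and $X_2$ into the class~$A$. By Proposition~\ref{prop:char}(ii), it remains to see that
$J$ is bicritical.

\smallskip
Represent two given vertices of $J$ by vertices $u$ and $v$ of $G$ outside $Y\cup Z_0$.
They are not both in $N_e(Y)$. Nor are they both in $N_e(Z_e)$, since
$N_e(Z_e)-Y\subseteq X_2$. By Proposition~\ref{prop:char}(i), $(G-e)-\{u,v\}$ has a
perfect matching. It covers $Y\cup Z_0$, and so it induces a perfect matching of $J$ minus
the two given vertices.
\end{proof}

\begin{cor}\label{cor:thin}
Let $e$ be an $R$-compatible edge of weight zero, and suppose that no multiple edge has
an end in $Y_e\cup Z_e$. Then $e$ is $R$-thin, and the retract of $G-e$ is an $R$-brick.
\end{cor}
\begin{proof}
The vertices of $Y_e\cup Z_e$ have degree two in $G-e$. Conversely, a vertex of degree two
in $G-e$ is not an end of $\alpha$ or~$\beta$, because $H-e$ has minimum degree at least
two; so it forms an obstacle by itself. Thus the graph $J$ above is the retract of $G-e$.
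\end{proof}

\section{Generating Near-Bipartite Bricks}

Both theorems will follow from the next statement.

\begin{thm}\label{thm:descent}
Let $G$ be a simple $R$-brick, and let $e$ be a removable edge of $H$ with $\omega(e)>0$.
Then $H$ has a removable edge of smaller weight with an end in $Y_e\cup Z_e$.
\end{thm}

Until this is proved, $G$ is simple and $e=yz$ is a removable edge of $H$ of positive
weight. By symmetry, we assume that $|Y_e|\geq2$.

\subsection{Candidates}

A {\it candidate} is a removable edge of $H-e$ with an end in $Y_e-y$. By
Proposition~\ref{prop:hall}(ii), every candidate is removable in $H$ too.

\begin{lem}{\sc [The Candidate Lemma]}\label{lem:candidates}
Some vertex $w\in Y_e-y$ satisfies one of the following:
\begin{enumerate}[(i)]
\item two candidates are incident with $w$;
\item $N_e(y)=\{u,b\}$, where $wu$ is a candidate, $b$ is an end of~$\beta$, and
$N_H(b)=\{y,w\}$.
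\end{enumerate}
\end{lem}
\begin{proof}
In this proof, neighbourhoods, tight sets and removability refer to $H-e$. Assume that (i)
holds for no vertex. Among the tight subsets of $Y_e$ with at least two vertices, choose a
minimal one,~$S$. Recall that each tight subset of $Y_e$ contains~$y$, and that
$z\notin N(S)$. By (\ref{eq:two}), each vertex of $S-y$ has degree at least three.

\smallskip
Let $wu$ be a non-removable edge with $w\in S-y$, and let $T$ be a tight set given for it
by Lemma~\ref{lem:lv}. We claim that
\begin{equation}\label{eq:inside}
N(T)\subseteq S,\quad\mbox{unless $S=\{y,w\}$ and $u\notin N(y)$.}
\end{equation}
Suppose that $N(T)\not\subseteq S$, and put $P:=S-N(T)$; note that $w\notin P$. The set
$N(S)-T$ contains at least two neighbours of~$w$. So, by the Difference Lemma, $P$ is
nonempty, and is tight with neighbourhood $N(S)-T$. Then $N(P+w)=N(P)+u$, so $P+w$ is tight
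as well. The minimality of $S$ forces $P=\{y\}$ and $S=\{y,w\}$. As $y\notin N(T)$, this
proves~(\ref{eq:inside}).

\smallskip
Suppose that $S-y$ contains two vertices $w$ and~$w'$. Each is incident with at least two
non-removable edges. By Lemma~\ref{lem:lv} and (\ref{eq:inside}), there are disjoint tight
sets $T_1,T_2\subseteq N(S)$, each containing a neighbour of~$w$, and there is a similar
pair $T_1',T_2'$ for~$w'$. A tight subset of $N(S)$ misses~$z$, so it is not an obstacle,
and must contain $b_1$ or~$b_2$. We may thus assume that $b_i\in T_i\cap T_i'$ for $i=1,2$.
The sets $T_1\cap T_2'$ and $T_2\cap T_1'$ contain neither $b_1$ nor~$b_2$, and would be
tight if nonempty; so they are empty. Hence $T_1\cup T_1'$ and $T_2\cup T_2'$ are disjoint
tight sets. Their neighbourhoods share $w$ and~$w'$, so their union, a subset of $B-z$, has
surplus at most zero. This is a contradiction.

\smallskip
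Thus $S=\{y,w\}$ for some~$w$, and $w$ is adjacent to all three vertices of $N(S)$. Let $u$
be any neighbour of~$y$. Either $wu$ is a candidate, or (\ref{eq:inside}) gives $T=\{u\}$
and $N(u)=\{y,w\}$. At most one neighbour of $y$ is of the first kind, since (i) fails. At
most one is of the second kind, since two would form a subset of $B-z$ of surplus zero. As
$y$ has at least two neighbours, it has exactly two, one of each kind. Let $b$ be that of
the second kind. Since $b\neq z$, we have $N_H(b)=\{y,w\}$, and $b$ is an end of $\beta$ by
(\ref{eq:two}). So (ii) holds.
\end{proof}

\subsection{The Comparison Lemma}

\begin{lem}{\sc [The Comparison Lemma]}\label{lem:compare}
Every candidate $f$ satisfies $\omega(f)\leq\omega(e)$. If equality holds, then
$z\in Z_f$.
\end{lem}
\begin{proof}
Let $f=wu$, where $w\in Y_e-y$. We work in the matching covered graph $F:=H-e-f$, and write
$N$ for its neighbourhoods. A tight set of $H-e$ or of $H-f$ still has positive surplus
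in~$F$, so it is tight in $F$ and has lost no neighbour. In particular, $u\in N(Y_e)$. We
claim that
\[
Y_f\subseteq Y_e\qquad\mbox{and}\qquad Z_f\subseteq N(Y_e)\cup Z_e.
\]

If $Y_f$ is nonempty, it meets $Y_e$ in~$w$, so $Y_e\cup Y_f$ is tight in~$F$. As $u$ is
already among its neighbours, it is tight in $H-e$. This gives the first inclusion. If
$Z_f$ is nonempty, it misses $N(w)$, so $N(Y_e)\not\subseteq Z_f$. By the Difference Lemma,
$Z_f-N(Y_e)$ is empty or tight in~$F$. As this set does not contain~$u$, it is empty or
tight in $H-e$. This gives the second inclusion.

\smallskip
Now consider the three sets
\[
\{u\},\qquad N(Y_f\cup\{w\}),\qquad Z_f-N(Y_f)-u.
\]
The middle one is $N(Y_f)$ if $Y_f\neq\emptyset$, and is $N(w)$ otherwise. In either case
the three sets are disjoint, and the middle one has at least $|Y_f-w|+2$ vertices. All
three lie in $N(Y_e)\cup Z_f$. Using (\ref{eq:weight}), we obtain
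\[
\omega(f)+3\;\leq\;|N(Y_e)\cup Z_f|\;\leq\;|N(Y_e)\cup Z_e\cup\{z\}|\;=\;\omega(e)+3.
\]
Since $z\notin N(Y_e)$, equality requires $z\in Z_f$.
\end{proof}

\begin{cor}\label{cor:adjacent}
Of two candidates incident with the same vertex $w\in Y_e-y$, at least one has weight less
than $\omega(e)$.
\end{cor}
\begin{proof}
Let $f=wu$ and $f'=wu'$ be the candidates. If both have weight $\omega(e)$, then
$z\in Z_f\cap Z_{f'}$. In~$H$, these two sets have surplus two, and the only neighbours of
$w$ in them are $u$ and~$u'$, respectively. So (\ref{eq:sub}) is strict, and their union or
their intersection has surplus less than two, contrary to (\ref{eq:two}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:descent}}

Apply the Candidate Lemma to~$e$. In case (i), we are done by
Corollary~\ref{cor:adjacent}. So let $w$, $u$ and $b$ be as in case~(ii), and put $f:=wu$.
By the Comparison Lemma, we may assume that $\omega(f)=\omega(e)$ and $z\in Z_f$. Thus
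$Z_f$ contains both $u$ and~$z$. As $N_e(y)=\{u,b\}$ and $b\notin B^\circ$, we have
$N_e(Z_f-u)\subseteq N_f(Z_f)-y$, and the latter set has $|Z_f|$ vertices. Hence $Z_f-u$ is
an obstacle of $G-e$, and $Z_f-u\subseteq Z_e$.

\smallskip
Since $|Z_f|\geq2$, we may apply the Candidate Lemma to~$f$, with the color classes
interchanged. It gives a vertex $z'\in Z_f-u\subseteq Z_e$. In case~(i),
Corollary~\ref{cor:adjacent} yields a removable edge of $H$ at $z'$ of weight less than
$\omega(f)=\omega(e)$, as required. In case~(ii), the vertex $u$ has exactly two neighbours
in $H-f$, both adjacent to~$z'$, and one of them is an end $a$ of $\alpha$ with
$N_H(a)=\{u,z'\}$. The other must be~$y$, because $y\in A^\circ$. Thus $z'$ lies in
$N_H(y)=\{u,b,z\}$. As $z'\in B^\circ-u$, we get $z'=z$. Altogether,
\[
N_H(b)=\{y,w\}\qquad\mbox{and}\qquad N_H(a)=\{u,z\};
\]
see Figure~\ref{fig:end}. We finish by showing that the edge $g:=yu$, which has an end
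in~$Y_e$, is removable in $H$ and has weight zero.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt}]
\draw (0,0)--(4,0)--(4,1.5)--(0,1.5)--cycle;
\draw[ultra thick] (2,0)--(2,1.5);
\draw (0,0)--(-1,0);
\draw (4,1.5)--(5,1.5);
\draw[dashed] (0,1.5)--(-1,1.5) node[left]{$\beta$};
\draw[dashed] (4,0)--(5,0) node[right]{$\alpha$};
\node[v,fill=black,label=above:$b$] at (0,1.5){};
\node[v,label=above:$y$] at (2,1.5){};
\node[v,fill=black,label=above:$z$] at (4,1.5){};
\node[v,label=below:$w$] at (0,0){};
\node[v,fill=black,label=below:$u$] at (2,0){};
\node[v,label=below:$a$] at (4,0){};
\node[above] at (3,1.5){$e$};
\node[below] at (1,0){$f$};
\node[right] at (2,0.75){$g$};
\end{tikzpicture}
\caption{Case (ii) holds for both $e$ and $f$; the vertices of $B$ are black}
\label{fig:end}
\end{figure}

The $4$-cycles $yuwby$ and $yuazy$ have only the edge $g$ in common, and $H-g$ is
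connected. Let $h\neq g$ be an edge of~$H$, and let $M$ be a perfect matching of $H$
through~$h$. If $g\in M$, then $wb,az\in M$, so both cycles are $M$-alternating. Switching
$M$ along one that avoids $h$ gives a perfect matching of $H-g$ through~$h$. Hence $g$ is
removable in~$H$.

\smallskip
If $Y_g$ is nonempty, then $y\in Y_g$ and $u\notin N_g(Y_g)$. So $b\in N_g(Y_g)$ and
$w\notin Y_g$. Therefore $N_H(Y_g-y)\subseteq N_g(Y_g)-b$, a set of $|Y_g-y|+1$ vertices.
By (\ref{eq:two}), $Y_g-y$ is empty. The same argument, with $u,z,a$ in place of $y,w,b$,
shows that $Z_g-u$ is empty. Thus $\omega(g)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $G-e$ is itself an $R$-brick for some edge~$e$, then $e$ is as required. This is so for
any multiple edge, and we may therefore assume that $G$ is simple. As $G\neq K_4$, we have
$n\geq3$.

\smallskip
Suppose that $n=3$, with $A^\circ=\{a\}$ and $B^\circ=\{b\}$. By (\ref{eq:two}), $a_1a_2b$
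and $b_1b_2a$ are triangles, and $ab$ is an edge. These triangles and a perfect matching of
$H$ through $ab$ form a spanning copy of $\overline{C_6}$, which is an $R$-brick. By
hypothesis $G$ has a further edge~$e$, and then $G-e$ is an $R$-brick.

\smallskip
Now let $n\geq4$, and take $w\in A^\circ$. By (\ref{eq:two}), $w$ has degree at least three
in~$H$, and every tight subset of $B$ contains $b_1$ or~$b_2$. By Lemma~\ref{lem:lv}, at
most two edges at $w$ are non-removable in~$H$. So $H$ has a removable edge; let $e$ be one
of least weight. Theorem~\ref{thm:descent} shows that $\omega(e)=0$. By
Proposition~\ref{prop:compatible}, $e$ is $R$-compatible, and Corollary~\ref{cor:thin}
completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:rank-index}}

We first express rank and index in our terms. Let $e$ be any $R$-compatible edge. If
$Y_e\neq\emptyset$, then deleting $N_e(Y_e)$ from $G-e$ isolates the vertices of~$Y_e$, and
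by parity leaves a further odd component. So $N_e(Y_e)$ is a nontrivial barrier; likewise,
so is $N_e(Z_e)$ if $Z_e\neq\emptyset$. On the other hand, deleting two vertices of a
barrier leaves a graph without a perfect matching. By Proposition~\ref{prop:char}(i), every
nontrivial barrier of $G-e$ is therefore contained in one of the disjoint sets $N_e(Y_e)$
and $N_e(Z_e)$. Thus $\ind(e)$ is the number of nonempty sets among $Y_e$ and~$Z_e$. By
Proposition~\ref{prop:shrink}, $\rk(e)=2n-2|Y_e|-2|Z_e-N_e(Y_e)|$, whence
\begin{equation}\label{eq:rank}
\rk(e)+\ind(e)=2n-2\omega(e)-\ind(e).
\end{equation}

Now suppose that $e$ is not $R$-thin. By Corollary~\ref{cor:thin}, $Y_e\cup Z_e$ is
nonempty, and so $\ind(e)\geq1$. Any edge with an end in $Y_e\cup Z_e$ satisfies~(i). If one
such edge $f$ is a multiple edge, then it is $R$-compatible, of rank~$2n$, and
satisfies~(ii).

\smallskip
Otherwise, $\omega(e)>0$ by Corollary~\ref{cor:thin}. No edge with an end in $Y_e\cup Z_e$
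is multiple, so for these edges (which include~$e$) removability in $H$ and the resulting
obstacles are unaffected by passing to the underlying simple graph. Applied to that graph,
Theorem~\ref{thm:descent} gives a removable edge $f$ of~$H$, with an end in $Y_e\cup Z_e$,
such that $\omega(f)\leq\omega(e)-1\leq n-4$. By Proposition~\ref{prop:compatible}, $f$ is
$R$-compatible. Finally, $\ind(f)\leq2$, so
\[
2\omega(f)+\ind(f)\leq2\omega(e)<2\omega(e)+\ind(e),
\]
and (ii) follows from (\ref{eq:rank}). \qed

\end{document}
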